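# A short proof that amenable groups have no universal zero entropy system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veprev proved that a generic action of an infinite amenable group has almost complete growth of scaling entropy. He deduced that no such group has a universal zero entropy system. We prove both theorems from textbook facts. The key observation is that all factors of all invariant measures on a zero entropy system lie in countably many closed sets of actions, none of which contains a Bernoulli action. We also give a direct proof that Bernoulli actions of small entropy are dense, so no Rokhlin lemma or tiling theorem is needed.

## 1. Introduction

Let $G$ be a countably infinite amenable group with a Følner sequence $(F_n)$. Thus $|gF_n\triangle F_n|=o(|F_n|)$ for each $g\in G$, and $|F_n|\to\infty$. Let $(X,\mu)$ be $[0,1]$ with Lebesgue measure. The measure-preserving $G$-actions on $(X,\mu)$ form a Polish space $\mathrm{Act}$, in which $\alpha^{(i)}\to\alpha$ means that $\mu(\alpha^{(i)}_gB\triangle\alpha_gB)\to0$ for all $g$ and all Borel sets $B$. A property is *generic* if it holds on a dense $G_\delta$ set. Measures are probability measures, and logarithms are to base 2.

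### The theorems

A *universal zero entropy system* is a continuous action of $G$ on a compact metric space $Y$ with two properties. Every ergodic invariant measure on $Y$ has zero entropy, and every ergodic zero entropy action is isomorphic to $(Y,\nu)$ for some invariant measure $\nu$.

**Theorem A.** *Let $G$ act continuously on a compact metric space $Y$, and suppose that every ergodic invariant measure on $Y$ has zero entropy. Then a generic $\alpha\in\mathrm{Act}$ is ergodic, has zero entropy, and is not a factor of $(Y,\nu)$ for any invariant measure $\nu$. In particular, $G$ has no universal zero entropy system.*

For the second theorem we recall Vershik's scaling entropy. Given $\alpha$ and a measurable semimetric $\rho$ on $X$, put $\Phi_\rho(n,\varepsilon)=\log N$, where $N\ge1$ is the least integer with the following property: outside a set of measure less than $\varepsilon$, the space $X$ is covered by $N$ measurable sets of diameter less than $\varepsilon$ in the semimetric
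$$\frac1{|F_n|}\sum_{g\in F_n}\rho(\alpha_gx,\alpha_gx').$$
For functions nonincreasing in $\varepsilon$, write $\Phi\precsim\Psi$ if for every $\varepsilon>0$ there is $\delta>0$ with $\Phi(n,\varepsilon)=O(\Psi(n,\delta))$. The *scaling entropy* $\mathcal H(\alpha)$ is the class of all $\Phi$ with $\Phi_\rho\precsim\Phi\precsim\Phi_\rho$, where $\rho$ is any bounded separable measurable metric. Zatitskiy showed that this definition does not depend on $\rho$; see [VVZ].

**Theorem B.** *Let $\phi(n)=o(|F_n|)$ be a positive sequence. A generic $\alpha\in\mathrm{Act}$ is ergodic, has zero entropy, and satisfies $\Phi(n,\varepsilon)\ne O(\phi(n))$ for every $\Phi\in\mathcal H(\alpha)$ and all sufficiently small $\varepsilon>0$.*

### Previous work

Weiss asked whether a universal zero entropy system exists. Serafin [S] showed that there is none for $\mathbb Z$. Veprev extended this to non-periodic amenable groups [V1], and then to all infinite amenable groups [V2, Theorem 1]. Theorem B is [V2, Theorem 2]; for $\mathbb Z$ see also Adams [A]. The separate results of [V2] on lower bounds are not treated here.

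The only earlier proof I know for general $G$ is that of [V2], surveyed in [VVZ, §3.6]. It has four stages.

1. It quotes the density of free ergodic conjugacy classes and the genericity of ergodicity and zero entropy from Foreman and Weiss [FW]. The density theorem rests on the Ornstein–Weiss Rokhlin lemma. The genericity of zero entropy is due to Rudolph.
2. Following Ryzhikov [R], it proves that a sequential entropy along families of sparse sets is generically infinite.
3. It colours the Følner sets to obtain such families. It then passes to scaling entropy using two lemmas of Petrov–Zatitskiy and Zatitskiy.
4. It invokes a theorem of [V1], which passes from scaling entropy to topological entropy and uses the variational principle.

Two related results also use structure theory of amenable actions. Lott [L] proves an analogue of Theorem B for generic extensions, using the Connes–Feldman–Weiss theorem. Downarowicz, Thouvenot and Weiss [DTW] prove density theorems for Bernoulli measures of prescribed entropy, using tilings.

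### What is new

The contribution is the proof. Stage 1 is replaced by one explicit almost equivariant map (Lemma 1). Stages 2 and 3 are replaced by a union bound (Lemma 3). Stage 4 is replaced by compactness of the space of invariant measures.

As a result, Theorem A no longer depends on Theorem B. Its proof uses no slow entropy invariant, topological entropy or variational principle, and it excludes factors as well as isomorphic copies. A reader who grants the facts quoted in stage 1 can skip Section 2.

Several ideas are borrowed.

- The use of a dense set of Bernoulli actions in a category argument comes from [R, V2].
- The largest-label rule in Lemma 1 is min-wise hashing [B], and the second moment step there is in the spirit of Abért and Weiss [AW].
- Lott [L] also bounds the measure of Hamming balls by a concentration inequality.
- The proof of Theorem A is modelled on Furstenberg's disjointness of Bernoulli and zero entropy systems [F] and on del Junco's category argument for disjointness [J].

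### Tools

We use Baire's theorem, the ergodic decomposition, the isomorphism theorem for nonatomic standard measure spaces, and the following standard facts.

*Entropy* (see [KL]). Let $H_n(\alpha,B)$ be the Shannon entropy of the random word $(1_B(\alpha_gx))_{g\in F_n}$. The limit $h(\alpha,B)=\lim_n H_n(\alpha,B)/|F_n|$ exists and is continuous in $B$ for the distance $\mu(B\triangle B')$. An action has zero entropy exactly when $h(\alpha,B)=0$ for all $B$.

*Bernoulli actions.* The shift on a product space indexed by $G$ is $(g\omega)_h=\omega_{hg}$. We call an action *Bernoulli* if it is isomorphic to the shift on independent, identically distributed, nonconstant labels from a finite alphabet. Such an action is mixing, and its entropy is the Shannon entropy of one label.

*The bounded differences inequality* [M]. Let $Z$ be a function of at most $N$ independent random variables. If changing one variable changes $Z$ by at most $b$, then for $t>0$,
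$$\mathbb P(Z\le \mathbb EZ-t)\le \exp\big(-2t^2/(Nb^2)\big).$$

## 2. Bernoulli actions of small entropy are dense

The two statements in this section are known [FW]. We prove them directly from the Følner condition.

**Lemma 1.** *For every $\varepsilon>0$, the Bernoulli actions of entropy less than $\varepsilon$ are dense in $\mathrm{Act}$.*

*Proof.* Fix $\alpha\in\mathrm{Act}$, a finite set $K\subset G$, and a finite family $\mathcal B$ of Borel sets. Let $\mathcal P$ be the finite partition generated by the sets $B$ and $\alpha_g^{-1}B$, for $B\in\mathcal B$ and $g\in K$. All limits below are as $n\to\infty$.

Put $S=F_n^{-1}$ and $M=\lceil\sqrt{|S|}\,\rceil$. Then $|S\triangle Sg|=o(|S|)$ for each $g$. Let $(\Omega,m)$ be the Bernoulli shift in which a label takes each of the values $1,\dots,M^3$ with probability $M^{-4}$, and the value $0$ with probability $1-1/M$. Its entropy is $O(M^{-1}\log M)$, which tends to $0$.

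Let $\ell(\omega)=\max_{h\in S}\omega_h$. Let $c(\omega)\in S$ be the site where this maximum is attained, with ties broken by a fixed order on $S$. For points $x_0,\dots,x_{M^3}\in X$, to be chosen below, define $\pi:\Omega\to X$ by
$$\pi(\omega)=\alpha_{c(\omega)}^{-1}\,x_{\ell(\omega)}.$$

*Step 1: $\pi$ is almost equivariant.* Let $g\in K$. The probability that all labels on $S$ vanish is at most $e^{-|S|/M}=o(1)$. The probability that two sites of $S\cup Sg$ carry the same nonzero label is at most
$$(2M^2)^2\cdot M^3\cdot M^{-8}=4/M.$$
So with probability $1-o(1)$, the largest label on $S\cup Sg$ occurs at exactly one site. Given this event, that site is uniformly distributed on $S\cup Sg$, by symmetry. It therefore lies in $S\cap Sg$ with probability $1-o(1)$.

In that case the site equals both $c(\omega)$ and $c(g\omega)g$, and $\ell(g\omega)=\ell(\omega)$. Hence, whatever the points $x_j$ are,
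$$\pi(g\omega)=\alpha_g\pi(\omega)\quad\text{with probability }1-o(1).\tag{1}$$

*Step 2: $\pi$ almost preserves measure on $\mathcal P$.* Put $q_j=m(\ell=j)$. We have $q_0=o(1)$, and $q_j\le|S|M^{-4}\le M^{-2}$ for $j\ge1$. Choose the points $x_j$ independently with law $\mu$. For $C\in\mathcal P$,
$$m(\pi^{-1}C)=\sum_j\Big(\sum_{h\in S}m(\ell=j,\ c=h)\,1_C(\alpha_h^{-1}x_j)\Big).$$
The bracketed terms are independent. The $j$-th lies in $[0,q_j]$ and has mean $q_j\mu(C)$. So $m(\pi^{-1}C)$ has mean $\mu(C)$ and variance at most $\sum_jq_j^2\le\max_jq_j$. We can therefore fix the points $x_j$ so that
$$\sum_{C\in\mathcal P}\big(m(\pi^{-1}C)-\mu(C)\big)^2\le|\mathcal P|\max_jq_j=o(1).\tag{2}$$

*Step 3: replace $\pi$ by an isomorphism.* Both $\Omega$ and $X$ are nonatomic standard spaces. For each $C\in\mathcal P$, match a subset of $\pi^{-1}C$ with a subset of $C$, both of measure $\min\{m(\pi^{-1}C),\mu(C)\}$. Then match the remainders. This gives a measure space isomorphism $T:\Omega\to X$. By (2), the points $T\omega$ and $\pi(\omega)$ lie in the same cell of $\mathcal P$ with probability $1-o(1)$. Since $m$ is invariant, the same holds for $T(g\omega)$ and $\pi(g\omega)$.

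Define a Bernoulli action $\beta\in\mathrm{Act}$ by $\beta_g(T\omega)=T(g\omega)$. Let $g\in K$ and $B\in\mathcal B$. Using (1), with probability $1-o(1)$ we have
$$T\omega\in\beta_g^{-1}B\iff\pi(g\omega)\in B\iff\pi(\omega)\in\alpha_g^{-1}B\iff T\omega\in\alpha_g^{-1}B.$$
Thus $\mu(\beta_g^{-1}B\triangle\alpha_g^{-1}B)\to0$, while the entropy of $\beta$ tends to $0$. As $K$ and $\mathcal B$ were arbitrary, the lemma follows. ∎

**Corollary 2.** *A generic action is ergodic and has zero entropy.*

*Proof.* Let $(B_i)$ be a dense sequence in the measure algebra. Let $U_{i,k}$ be the set of actions $\alpha$ for which there exist $g\in G$ and $n\ge k$ with
$$\mu(B_i\cap\alpha_gB_i)<\mu(B_i)^2+1/k\qquad\text{and}\qquad H_n(\alpha,B_i)<|F_n|/k.$$
This set is open. It contains every Bernoulli action of entropy less than $1/k$, so it is dense.

Let $\alpha$ lie in every $U_{i,k}$. Then $h(\alpha,B_i)=0$ for all $i$, so $\alpha$ has zero entropy. If $B$ is invariant, then for every $i$,
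$$\mu(B)-2\mu(B\triangle B_i)\le\inf_g\mu(B_i\cap\alpha_gB_i)\le\mu(B_i)^2.$$
Letting $B_i$ approach $B$ gives $\mu(B)\le\mu(B)^2$. So $\alpha$ is ergodic. ∎

## 3. Bernoulli actions are not compressible

Fix $A=[0,\frac12]\subset X$ and put $\Sigma=\{0,1\}^G$. The *name* of $x\in X$ under $\alpha$ is $(1_A(\alpha_gx))_{g\in G}\in\Sigma$. Let $\kappa_\alpha$ be the law of the name of a random point. This measure is shift-invariant, depends weak\* continuously on $\alpha$, and is ergodic if $\alpha$ is.

For $z\in\Sigma$, a word $w\in\{0,1\}^{F_n}$, and a nonempty set $W\subset\{0,1\}^{F_n}$, put
$$d_n(z,w)=\frac{|\{g\in F_n:z_g\ne w_g\}|}{|F_n|},\qquad d_n(z,W)=\min_{w\in W}d_n(z,w).$$
Since $\mu(A)=\frac12$, every fixed word $w$ satisfies $\int d_n(z,w)\,d\kappa_\alpha=\frac12$.

Call $\alpha$ *compressible* if subexponentially many words do better. That is, there should be nonempty sets $W_n\subset\{0,1\}^{F_n}$, defined for all large $n$, with
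$$\log|W_n|=o(|F_n|)\qquad\text{and}\qquad\limsup_n\int d_n(z,W_n)\,d\kappa_\alpha(z)<\tfrac12.$$

**Lemma 3.** *A Bernoulli action is not compressible.*

*Proof.* Identify the action with a shift $(\Omega,m)$ on independent labels, and let $\log|W_n|=o(|F_n|)$. Fix $\eta\in(0,\frac14)$. Choose a set $A'$ with $m(A\triangle A')\le\eta$ that depends only on the labels in a finite nonempty set $K\subset G$. Put $z_g=1_A(g\omega)$ and $z'_g=1_{A'}(g\omega)$. For each $g$, these letters differ with probability at most $\eta$.

Fix a word $w$. The random variable $d_n(z',w)$ has mean at least $\frac12-\eta$. The letter $z'_g$ depends only on the labels in $Kg$. So $d_n(z',w)$ depends on at most $|K||F_n|$ labels, and changing one label changes it by at most $|K|/|F_n|$. The bounded differences inequality and a union bound give
$$m\big(d_n(z',W_n)\le\tfrac12-2\eta\big)\le|W_n|\exp\big(-2\eta^2|F_n|/|K|^3\big)\longrightarrow0.$$
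Hence
$$\mathbb E\,d_n(z,W_n)\ge\mathbb E\,d_n(z',W_n)-\eta\ge\tfrac12-3\eta-o(1).$$
Since $\eta$ is arbitrary, the action is not compressible. ∎

Bernoulli actions are ergodic, dense, and not compressible. This gives the principle behind both theorems.

**Corollary 4.** *A closed subset of $\mathrm{Act}$ whose ergodic members are all compressible is nowhere dense.*

By Corollary 2 and Baire's theorem, it remains in each theorem to cover the actions we wish to exclude by countably many such closed sets.

## 4. Proof of Theorem A

For a continuous function $f:Y\to\mathbb R$, let $\mathcal C_f$ be the set of $\alpha\in\mathrm{Act}$ for which there is a measure $\lambda$ on $Y\times\Sigma$, invariant under the diagonal action, such that
$$\text{the second marginal of }\lambda\text{ is }\kappa_\alpha\qquad\text{and}\qquad\int|f(y)-z_e|\,d\lambda(y,z)\le\tfrac15.\tag{3}$$
Here $e$ is the identity of $G$. No condition is placed on the first marginal.

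*Countably many of these sets contain all the factors.* Fix a countable uniformly dense set $\mathcal D\subset C(Y)$. Let $\nu$ be an invariant measure on $Y$, and let $\psi:(Y,\nu)\to(X,\mu)$ be a factor map onto $\alpha$. Choose $f\in\mathcal D$ with $\|f-1_A\circ\psi\|_{L^1(\nu)}\le\frac15$. The joint law of $y$ and the name of $\psi(y)$ is invariant and satisfies (3). So $\alpha\in\mathcal C_f$.

*Each $\mathcal C_f$ is closed.* Let $\alpha^{(i)}\to\alpha$, and let $\lambda_i$ satisfy (3) for $\alpha^{(i)}$. The invariant measures on $Y\times\Sigma$ form a weak\* compact set, so $(\lambda_i)$ has an invariant limit point. It satisfies (3) for $\alpha$, because $\kappa_{\alpha^{(i)}}\to\kappa_\alpha$ and the integrand is continuous.

*Each ergodic $\alpha\in\mathcal C_f$ is compressible.* Take $\lambda$ as in (3). Since $\kappa_\alpha$ is ergodic, almost every ergodic component of $\lambda$ has second marginal $\kappa_\alpha$. Some such component also satisfies the inequality in (3). So we may assume that $\lambda$ is ergodic. Its first marginal $\nu$ is then ergodic, and has zero entropy by hypothesis.

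Let $B=\{f>\frac12\}\subset Y$. If $1_B(y)\ne z_e$, then $|f(y)-z_e|\ge\frac12$. Hence $\lambda(1_B(y)\ne z_e)\le\frac25$. By invariance, the word $w_n(y)=(1_B(gy))_{g\in F_n}$ satisfies
$$\int d_n(z,w_n(y))\,d\lambda(y,z)\le\tfrac25.\tag{4}$$

The Shannon entropy $H_n$ of $w_n$ under $\nu$ is $o(|F_n|)$. Put $r_n=\sqrt{(1+H_n)|F_n|}$, and let $W_n$ be the set of values that $w_n$ takes with probability at least $2^{-r_n}$. Then $\log|W_n|\le r_n=o(|F_n|)$. The nonnegative function $y\mapsto-\log\nu\{y':w_n(y')=w_n(y)\}$ has mean $H_n$, so Markov's inequality gives
$$\nu(w_n\notin W_n)\le H_n/r_n\longrightarrow0.$$
Together with (4), this yields $\int d_n(z,W_n)\,d\kappa_\alpha\le\frac25+o(1)$. So $\alpha$ is compressible.

By Corollary 4, the set $\bigcup_{f\in\mathcal D}\mathcal C_f$ is meagre. With Corollary 2, this proves Theorem A. ∎

## 5. Proof of Theorem B

For $k\in\mathbb N$, let $\mathcal E_k$ be the set of $\alpha$ such that for every $n$ there is a nonempty $W\subset\{0,1\}^{F_n}$ with
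$$\log|W|\le k\phi(n)\qquad\text{and}\qquad\int d_n(z,W)\,d\kappa_\alpha\le\tfrac13.$$
For each $n$ there are only finitely many sets $W$, and each integral is continuous in $\alpha$. So $\mathcal E_k$ is closed. Its members are compressible, since $\phi(n)=o(|F_n|)$. By Corollaries 2 and 4, a generic $\alpha$ is ergodic, has zero entropy, and lies in no $\mathcal E_k$. Fix such an $\alpha$.

We compute $\mathcal H(\alpha)$ with the bounded separable metric
$$\rho(x,x')=|x-x'|+|1_A(x)-1_A(x')|.$$
Suppose that $\Phi_\rho(n,\frac16)\le k\phi(n)$ for some $k$ and all $n$. Pick a point in each of the at most $2^{k\phi(n)}$ sets of the corresponding cover. Let $W$ consist of the names of these points, restricted to $F_n$.

Outside a set of measure less than $\frac16$, the name $z$ of a point satisfies $d_n(z,W)<\frac16$. Therefore $\int d_n(z,W)\,d\kappa_\alpha\le\frac13$. This puts $\alpha$ in $\mathcal E_k$, a contradiction. Hence $\Phi_\rho(n,\frac16)\ne O(\phi(n))$.

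Finally, let $\Phi\in\mathcal H(\alpha)$. There is $\delta>0$ with $\Phi_\rho(n,\frac16)=O(\Phi(n,\delta))$. Since $\Phi$ is nonincreasing in its second argument, $\Phi(n,\varepsilon)\ne O(\phi(n))$ for every $\varepsilon\le\delta$. ∎
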